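\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\LL{{\mathbb{L}}}
\def\PP{{\mathsf{P}}}
\def\EE{{\mathsf{E}}}
\def\V{{\mathcal{V}}}
\def\C{{\mathcal{C}}}
\def\K{{\mathcal{K}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{Bounded components in the vacant set of Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vacant set of Poisson cylinders of small intensity in $\R^d$, $d\geq 3$. We prove that the origin is connected to distance $r$, but not to infinity, with probability $\exp\big(-\Theta((\log r)^2/\log\log r)\big)$. The truncated two-point function and the volume tail of bounded components decay at the same order. This answers a question of Alves and Teixeira and, for small intensities, a question of Hil\'ario, Sidoravicius and Teixeira. We also prove that a ball of radius $r$ is disconnected from infinity with probability $\exp\big(-\Theta(r^{d-2}\log r)\big)$. In the whole supercritical phase, we show that the truncated two-point function does not decay exponentially.
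\end{abstract}

\maketitle

\section{Introduction}
The Poisson cylinders model is obtained by thickening every line of an isometry invariant Poisson line process in $\R^d$ to a cylinder of fixed radius. Percolation of its complement, the vacant set, was first studied by Tykesson and Windisch \cite{TW}. They proved that it undergoes a non-trivial phase transition when $d\geq 4$, and Hil\'ario, Sidoravicius and Teixeira \cite{HST} settled the case $d=3$. Much less is known about the geometry of the supercritical phase, since the rigidity of cylinders prevents the usual decoupling arguments. Alves and Teixeira \cite{AT} found a decoupling inequality, in which both the intensity and the radius are perturbed, and deduced transience of the vacant set at small intensities.

\smallskip

Straight connections through the vacant set are well understood. For $d\geq3$, Mu and Sapozhnikov \cite{MS-visibility} showed that one can see to distance $r$ with probability of order $r^{2(d-1)}e^{-br}$, for an explicit $b>0$. A fixed number of turns only changes the power of $r$, see \cite{MS-multihop}. In this article, we allow arbitrary paths. In the supercritical phase, the question then becomes how far one can travel inside a \emph{bounded} component. It was raised in \cite[Section~5]{HST} for the truncated two-point function, and in \cite[open problem (b)]{AT} for the radius of the component at small intensities. We are not aware of any earlier quantitative upper bound. We find the order of the decay at small intensities. It is faster than every power and slower than every stretched exponential, and it is the same in all dimensions.

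\smallskip

Let $d\geq 3$, let $\LL$ be the space of lines in $\R^d$ and $\sigma$ the uniform probability measure on the unit sphere. The invariant measure $\mu$ on $\LL$ is given by
\begin{equation}\label{def:mu}
\int f\,d\mu=\int\int_{v^\perp}f(y+\R v)\,dy\,\sigma(dv).
\end{equation}
For $\alpha,\rho>0$, let $\omega$ be a Poisson point process on $\LL$ with intensity $\alpha\mu$. The \emph{vacant set} $\V$ consists of the points at distance more than $\rho$ from every line of $\omega$. We write $A\leftrightarrow A'$ if some connected component of $\V$ meets both $A$ and $A'$, and $A\nleftrightarrow\infty$ if no unbounded component meets $A$. The component of the origin is denoted by $\C_0$ and the closed ball of radius $r$ around the origin by $B(r)$. Let
\[
\psi(r)=\frac{(\log r)^2}{\log\log r}.
\]
The main result is the following.

\begin{theorem}\label{thm:main}
Let $d\geq 3$. There exist positive constants $a_0,c_1,c_2$, depending only on $d$, such that if $\alpha\rho^{d-1}\leq a_0$, then for all $r\geq r_0(d,\alpha,\rho)$,
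\begin{equation}\label{eq:main}
e^{-c_1\psi(r)}\leq\PP[0\leftrightarrow re_1,\ 0\nleftrightarrow\infty]\leq\PP[0\leftrightarrow\partial B(r),\ 0\nleftrightarrow\infty]\leq e^{-c_2\psi(r)}.
\end{equation}
The probability $\PP[\mathrm{vol}(\C_0)\geq r,\ 0\nleftrightarrow\infty]$ satisfies the same two bounds.
\end{theorem}

The lower bound relies on a sharp estimate of the cost of blocking surfaces, which also gives our second result.

\begin{theorem}\label{thm:disc}
Under the assumptions of Theorem~\ref{thm:main}, there exist positive $c_3,c_4$, depending only on $d$, such that for all $r\geq r_0(d,\alpha,\rho)$,
\begin{equation}\label{eq:disc}
\exp\big(-c_3(r/\rho)^{d-2}\log r\big)\leq\PP[B(r)\nleftrightarrow\infty]\leq\exp\big(-c_4(r/\rho)^{d-2}\log r\big).
\end{equation}
\end{theorem}

The function $\psi$ has a simple interpretation. The probability that $k$ lines run side by side over distance $r$ is $r^{-\Theta(k)}$. Their cylinders can form the wall of a pipe of width $W$, where $W^{d-2}$ is of order $k$. As \eqref{eq:disc} suggests, the other cylinders plug this pipe at a given place with probability $k^{-\Theta(k)}$. The pipe thus stays open over distance $r$ once $k\log k$ is of order $\log r$, and then $k\log r$ is of order $\psi(r)$. Most of the work goes into showing that there is no cheaper way to produce a large bounded component.

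We do not obtain matching constants. We also expect both theorems to hold for all intensities below the critical one, but we do not prove this; sharpness of the phase transition \cite[open problem (e)]{AT} remains open. For general intensities, we can rule out exponential decay.

\begin{proposition}\label{prop:all}
Let $d\geq 3$. If $\C_0$ is unbounded with positive probability, then for some $c_5=c_5(d)$ and all $r\geq r_0(d,\alpha,\rho)$,
\[
\PP[0\leftrightarrow re_1,\ 0\nleftrightarrow\infty]\geq\exp\big(-c_5\,r^{\frac{d-2}{d-1}}\log r\big).
\]
\end{proposition}

Related models behave differently. In supercritical Bernoulli percolation, the probabilities in \eqref{eq:main} decay exponentially, see \cite{CCN} and \cite[Chapter~8]{Grimmett}. For the vacant set of random interlacements, the study began with \cite{Teixeira,DRS} at small intensities. The exponent is now known to be of order $r$ for $d\geq4$ and $r/\log r$ for $d=3$, see \cite{GRS1,GRS2}. Disconnection of a ball by interlacements has exponent of order $r^{d-2}$, without the logarithm of \eqref{eq:disc}, see \cite{LS,Sznitman}. If only lines parallel to the axes are removed from $\Z^3$, the decay is at most polynomial, as shown by Hil\'ario and Sidoravicius \cite{HS}. Our pipes are an isotropic counterpart of the long thin clusters responsible for that result. From \cite{HST} we borrow the idea of closing a renormalization by adding two deterministic lines to the process. We also use the steepness inequality of Grimmett and Piza \cite{GP}, and we explore a cluster layer by layer in the spirit of \cite{CCN}.

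\smallskip

In Section~\ref{sec:notation} we set up notation and show that a vacant component can only be enclosed at places which are close to three lines. In Section~\ref{sec:bundles} we prove that long chains of such places are created by triples of almost parallel lines. Theorem~\ref{thm:disc} is proved in Section~\ref{sec:disc}, and Theorem~\ref{thm:main} and Proposition~\ref{prop:all} in Section~\ref{sec:main}.

\section{Notation and general tools}\label{sec:notation}

We write $B(K,w)$ for the closed $w$-neighborhood of a point or set $K$, and $\Lambda(x,w)=x+[-w,w]^d$. Points of $\Z^d$ are called \emph{sites}, and the \emph{cell} of a site $z$ is $Q_z=\Lambda(z,\frac12)$. A \emph{$*$-path} is a sequence of sites with steps of $\ell^\infty$-length one, and $*$-connected sets are defined accordingly. Positive constants $c$ and $C$ depend only on $d$ and may change from line to line. The threshold implied by ``large'' may also depend on $\alpha$, except in Section~\ref{sec:bundles}.

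Let $\LL(x,w,v,\varphi)$ be the set of lines which meet $B(x,w)$ and make an angle at most $\varphi\in(0,\frac\pi2]$ with the direction $v$. By \eqref{def:mu},
\begin{equation}\label{eq:cone}
c(w\varphi)^{d-1}\leq\mu\big(\LL(x,w,v,\varphi)\big)\leq C(w\varphi)^{d-1}.
\end{equation}
Since $d\geq3$, projection along a line $\ell$ shows that
\begin{equation}\label{eq:shadow}
\sigma\big(\{v:\ y+\R_+v\text{ meets }B(\ell,w)\}\big)\leq Cw/\dist(y,\ell).
\end{equation}

We use two standard facts about a Poisson process with intensity $\nu$. By the Mecke formula \cite[Theorem~4.4]{LP}, the sum of $f\geq0$ over $n$-tuples of distinct points has expectation $\int f\,d\nu^{\otimes n}$. By the FKG inequality \cite[Theorem~20.4]{LP}, two square integrable functions have non-negative covariance if both increase, or both decrease, under addition of points.

\smallskip

A site $z$ is \emph{crowded} if at least three lines meet $\Lambda(z,4)$, and \emph{free} otherwise. The next lemma says that two cylinders cannot enclose anything.

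\begin{lemma}\label{l:two}
There exists $\rho_0=\rho_0(d)\in(0,1)$ such that the following holds for $\rho=\rho_0$. If $z$ is free, then $\V\cap\Lambda(z,2)$ is contained in one component of $\V\cap\Lambda(z,3)$, and at least half of the volume of every cell in $\Lambda(z,2)$ is vacant.
\end{lemma}
\begin{proof}
At most two cylinders meet $\Lambda(z,3)$. They cover volume at most $C\rho^{d-1}$ in it, which gives the second claim. We write the proof of the first claim for exactly two cylinders, with axes $\ell_1,\ell_2$.

Let $y\in\V\cap\Lambda(z,2)$ and let $n_i$ be the vector from the nearest point of $\ell_i$ to $y$. Any two-dimensional subspace of $n_1^\perp$ contains a unit vector $v$ at angle at least $\frac\pi4$ with both lines. Changing its sign if necessary, we have $\langle v,n_2\rangle\geq0$. Then the segment $[y,y+v]$ comes no closer to $\ell_i$ than $y$ does, so it is vacant. Its part within distance $\frac18$ of $\ell_i$ has length at most $\frac{\sqrt2}4<\frac12$. Hence it contains a point $y'$ at distance at least $\frac18$ from both lines. By \eqref{eq:shadow}, the points $x\in\Lambda(z,3)$ with $[y',x]\not\subset\V$ have volume at most $C\rho$. If $\rho$ is small, any two such points $y'$ are therefore joined by vacant segments to a common point of $\Lambda(z,3)$.
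\end{proof}

A dilation changes $\rho$ and preserves $\alpha\rho^{d-1}$. \emph{From now on, we assume that $\rho=\rho_0$.} By Lemma~\ref{l:two}, the vacant parts of the cells along a nearest neighbor path of free sites all belong to the same component of $\V$.

For a bounded connected set $\C\subset\R^d$, let $[\C]$ be the set of sites whose cells meet $\C$. Let $\Gamma(\C)$ be the set of sites in $[\C]$ with a nearest neighbor in the infinite nearest neighbor component of $\Z^d\setminus[\C]$. By considering the last visit to $[\C]$, we see that
\begin{equation}\label{eq:lastvisit}
\text{every infinite self-avoiding nearest neighbor path from $[\C]$ meets $\Gamma(\C)$.}
\end{equation}
In particular, $\Gamma(\C)$ contains the sites of $[\C]$ at which some coordinate is extremal.

\begin{lemma}\label{l:boundary}
Let $\C$ be a bounded component of $\V\cap\Pi$, where $\Pi$ is $\R^d$ or a slab. Then $\Gamma(\C)$ is $*$-connected, and every $z\in\Gamma(\C)$ with $\Lambda(z,3)\subset\Pi$ is crowded.
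\end{lemma}
\begin{proof}
As cells are closed, $[\C]$ is nearest neighbor connected. For every finite connected subset of $\Z^d$, its sites adjacent to the infinite component of the complement form a $*$-connected set, see \cite[Lemma~2.1]{DP} or \cite{Timar}. If $z\in[\C]$ is free and $\Lambda(z,3)\subset\Pi$, then all neighbors of $z$ are in $[\C]$ by Lemma~\ref{l:two}.
\end{proof}

We say that a line \emph{follows} a segment $I$ if it passes within distance $\frac\rho2$ of both endpoints of $I$. Its cylinder then contains $B(I,\frac\rho2)$.

\begin{lemma}\label{l:cover}
Let $\alpha>0$.
\begin{enumerate}
\item
Let $t$ be large. Given $n$ segments with lengths in $[1,t]$, the probability that each of them is followed by a line of $\omega$ is at least $t^{-dn}$.
\item
Let $r$ be large, $1\leq W\leq r$ and $P=I\times[-W,W]^{d-1}$, where $I$ is an interval of length at most $2r$. With probability at least $\exp(-CW^{d-2}\log r)$, the cylinders whose axes miss $P$ cover the boundary of a box containing $P$ in its interior.
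\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:cone}, the lines which follow a given segment have $\mu$-measure at least $ct^{1-d}$, and (1) follows from the FKG inequality.

For (2), move every face of $P$ outwards by $2$. The boundary of the new box is covered by the $\frac\rho2$-neighborhoods of $CW^{d-2}$ segments, each of which crosses a face from side to side. We take them parallel to $e_2$ on the two faces orthogonal to $e_1$, and parallel to $e_1$ on the other faces. A line which follows such a segment misses $P$, so it remains to apply (1).
\end{proof}

\section{Crowded paths and bundles}\label{sec:bundles}

The results of this section will be applied to conditioned and tilted versions of $\omega$, so we prove them for a class of intensities. Fix $\eta=\frac1{100d}$. A measure $\nu\ll\mu$ is \emph{$\varepsilon$-admissible} if for all $x,w,v,\varphi$,
\[
\nu\big(\LL(x,w,v,\varphi)\big)\leq\varepsilon\,w^{d-1}\varphi^{d-1-\eta}.
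\]
By \eqref{eq:cone}, $\alpha\mu$ is $C\alpha$-admissible. A restriction of an $\varepsilon$-admissible measure is $\varepsilon$-admissible. In this section, $\omega$ is a Poisson process with an $\varepsilon$-admissible intensity $\nu$, where $\varepsilon\leq1$, and $F$ is a deterministic set of at most two lines.

Three distinct lines form a \emph{$t$-bundle at $x\in\R^d$} if they meet $B(x,t^\eta)$ and their pairwise angles are at most $t^{\eta-1}$. A line which meets $B(x,w)$ and $B(y,w)$ makes an angle at most $\pi w/|x-y|$ with $x-y$. Hence,
\begin{equation}\label{eq:bundle}
\begin{array}{c}
\text{if $10w\leq t^\eta$ and $|x-y|\geq t$, then any three lines which meet}\\
\text{both $B(x,w)$ and $B(y,w)$ form a $t$-bundle at $x$.}
\end{array}
\end{equation}

\subsection{Counting bundles}

\begin{lemma}\label{l:count}
Let $t$ be large and $s=t^{1+3\eta}$.
\begin{enumerate}
\item
The probability that $\omega$ contains a $t$-bundle at some point of a given ball of radius $s$ is at most $t^{-3/2}$.
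\item
Let $I$ be a point or a segment of length at most $t^{2.7}$. With probability at least $1-\exp(-(\log t)^4)$, at most $(\log t)^4$ lines belong to $t$-bundles of $\omega\cup F$ at points of $B(I,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be a bounded set and $\ell$ a line with direction $v$. The set $T\cap B(\ell,t^\eta)$ is covered by $C(1+\diam(T)/t)$ balls $B(p,2t)$ with $p\in\ell$. If $\ell,\ell',\ell''$ form a $t$-bundle at a point of $B(p,2t)$, then $\ell'$ and $\ell''$ belong to $\LL(p,4t^\eta,v,t^{\eta-1})$. This set has $\nu$-measure at most $a=Ct^{1-d+2d\eta}$. Integrating over $\ell$, we find that the $t$-bundles at points of a ball of radius $2s$ have $\nu^{\otimes3}$-measure at most
\[
Cs^{d-1}\,\frac st\,a^2\leq Ct^{1-d+7d\eta}\leq Ct^{-1.9}.
\]
Part (1) follows by the Mecke formula.

The set $B(I,s)$ is covered by $Ct^{1.7}$ balls of radius $2s$. Thus, given zero, one or two lines, the tuples of lines which complete them to a $t$-bundle at a point of $B(I,s)$ have measure at most
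\[
Ct^{1.7}\max(t^{-1.9},a^2,a)\leq Ct^{-1/5}.
\]
Let $j=\lceil10(\log t)^3\rceil$, so that $3j+2\leq(\log t)^4$. If the event in (2) fails, we can list $j$ bundles, each containing a line which is neither in $F$ nor in an earlier bundle. For each bundle, there are at most $9j^2$ ways to specify which of the earlier lines and the lines of $F$ it uses. We apply the Mecke formula and integrate over the new lines, starting from the last bundle. The expected number of such lists is at most $(Cj^2t^{-1/5})^j\leq t^{-j/10}\leq\exp(-(\log t)^4)$.
\end{proof}

\subsection{Renormalization}

For a site $x$ and an integer $L\geq1$, let
\[
\tau(x,L)=\min\#\{0\leq i<l:\ z_i\text{ is free}\},
\]
where the minimum is over $*$-paths $x=z_0,\ldots,z_l$ with $|z_l-x|_\infty=L$. Let $kL'\leq L$, and let $x_i$ be the first site of an optimal path with $|x_i-x|_\infty=iL'$. Between $x_i$ and $x_{i+1}$, the path reaches $\ell^\infty$-distance $L'$ from $x_i$. Therefore,
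\begin{equation}\label{eq:super}
\tau(x,L)\geq\sum_{i=0}^{k-1}\tau(x_i,L').
\end{equation}
The cubes $\Lambda(x_i,L')$, $0\leq i<k$, are contained in $\Lambda(x,L)$, and a set of diameter at most $L'$ meets at most four of them.

Let $L_0$ be a large integer. Define $K_n=\lceil L_{n-1}^\eta\rceil$ and $L_n=K_nL_{n-1}$, as well as $\kappa_1=1$ and $\kappa_n=(1-2K_n^{-1/2})\kappa_{n-1}$. If $L_0$ is large, then $\kappa_n\geq\frac12$ for all $n$. Note that
\begin{equation}\label{eq:scales}
L_{n+1}\leq 8L_{n-1}^{(1+\eta)^2}\quad\text{and}\quad(1+\eta)^2<1+3\eta.
\end{equation}
For $n\geq1$, a site $x$ is \emph{$n$-clean} if there is no $L_{n-1}$-bundle at any point of $\Lambda(x,L_n)$. It is \emph{$n$-bad} if it is $n$-clean and $\tau(x,L_n)<\kappa_nL_n$. Both properties depend only on the lines which meet $\Lambda(x,2L_n)$.

\begin{proposition}\label{prop:renorm}
There exist $L_0$ and $\varepsilon_0>0$, depending only on $d$, such that for every $\varepsilon_0$-admissible $\nu$ and all $F$, $x$ and $n\geq1$,
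\[
\PP[x\text{ is $n$-bad in }\omega\cup F]\leq\exp\big(-(\log L_n)^3\big).
\]
\end{proposition}
\begin{proof}
We begin with a deterministic claim. For $n\geq2$, call $x$ \emph{$n$-sparse} if at most $(\log L_{n-2})^4$ lines belong to $L_{n-2}$-bundles at points of $\Lambda(x,L_n)$. Let $x_0,\ldots,x_{K_n-1}$ be the sites from \eqref{eq:super} with $L=L_n$ and $L'=L_{n-1}$. We claim that
\begin{equation}\label{eq:cascade}
\text{if $x$ is $n$-bad and $n$-sparse, then at least $K_n^{1/2}$ of the $x_i$ are $(n-1)$-bad.}
\end{equation}
Indeed, by \eqref{eq:super}, more than $2K_n^{1/2}$ of them satisfy $\tau(x_i,L_{n-1})<\kappa_{n-1}L_{n-1}$. Since $x$ is $n$-clean, \eqref{eq:bundle} shows that the points of $\Lambda(x,L_n)$ at which a given triple forms an $L_{n-2}$-bundle make up a set of diameter at most $L_{n-1}$. Hence at most $4(\log L_{n-2})^{12}\leq K_n^{1/2}$ of the $x_i$ are not $(n-1)$-clean, which proves \eqref{eq:cascade}.

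\smallskip

Fix $n_0$ with $\eta(1+\eta)^{n_0-1}\geq8d$ and let $J=4\cdot8^{n_0}$. We then choose $L_0$ large, and finally $\varepsilon_0$ small. Let $p_n$ be the supremum of the probability in question over $\nu$, $F$ and $x$. If $x$ is $n$-bad, then $\Lambda(x,L_n)$ contains a crowded site, so some line of $\omega$ meets $\Lambda(x,2L_n)$. Thus $p_n\leq C\varepsilon_0L_n^{d-1}$, which settles the cases $n\leq n_0$.

Let $n>n_0$, assume the bound for $n-n_0$, and put $m=L_{n-n_0}$. Note that $L_{n-1}^\eta\geq m^{8d}$ and $\log L_n\leq2^{n_0}\log m$. Let $E$ be the event that, for every site $y\in\Lambda(x,L_n)$,
\begin{itemize}
\item $y$ is $j$-sparse in $\omega\cup F$ for all $n-n_0<j\leq n$, and
\item at most $m^d$ lines of $\omega$ meet $\Lambda(y,2m)$.
\end{itemize}
By Lemma~\ref{l:count}(2), \eqref{eq:scales} and a Poisson tail bound, $\PP[E^c]\leq\frac12\exp(-(\log L_n)^3)$.

Suppose that $E$ occurs and $x$ is $n$-bad. By repeated use of \eqref{eq:cascade}, at least $m^{4d}$ of the cubes $\Lambda(x_i,L_{n-1})$ contain an $(n-n_0)$-bad site. Pick one such site in each of these cubes and call it a candidate. We claim that there are candidates $y_1,\ldots,y_J$ such that for every $j\leq J$,
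\begin{equation}\label{eq:twolines}
\text{at most two lines of $F_j$ meet $\Lambda(y_j,2m)$,}
\end{equation}
where $F_j$ consists of $F$ and of the lines of $\omega$ which meet $\bigcup_{i<j}\Lambda(y_i,2m)$. To see this, choose them one after another. The set $F_j$ has at most $Jm^d+2$ elements. Since $x$ is $n$-clean, \eqref{eq:bundle} shows that the candidates $y$ for which three given lines meet $\Lambda(y,2m)$ form a set of diameter at most $L_{n-1}$. So at most $4(Jm^d+2)^3<m^{4d}$ cubes are excluded, and $y_j$ can be chosen.

Now fix deterministic sites $y_1,\ldots,y_J$. Given $F_j$, the remaining lines form a Poisson process with an $\varepsilon_0$-admissible intensity. On the event \eqref{eq:twolines}, the conditional probability that $y_j$ is $(n-n_0)$-bad is therefore at most $p_{n-n_0}$. Since $F_j$ determines the corresponding events for $y_1,\ldots,y_{j-1}$, the union bound gives
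\[
\PP[E,\ x\text{ is $n$-bad}]\leq\big((3L_n)^dp_{n-n_0}\big)^J\leq\exp\big(-\tfrac J2(\log m)^3\big)\leq\exp\big(-2(\log L_n)^3\big).
\]
Adding $\PP[E^c]$ completes the induction.
\end{proof}

For a site $x$ and an integer $D\geq1$, define
\[
S(x,D)=\big\{\tau(y,D)<\tfrac14D\text{ for some site }y\in\Lambda(x,2D)\big\}.
\]
This event is increasing and depends only on the lines which meet $\Lambda(x,7D)$.

\begin{corollary}\label{cor:S}
There exists $\varepsilon_1=\varepsilon_1(d)\in(0,\varepsilon_0]$ such that $\PP[S(x,D)]\leq\eta/D$ for every $\varepsilon_1$-admissible $\nu$ and all $x$ and $D$.
\end{corollary}
\begin{proof}
Let $L_n\leq D<L_{n+1}$ with $n\geq1$. If $S(x,D)$ occurs, then by \eqref{eq:super} with $L'=L_n$, there is an $n$-bad site in $\Lambda(x,3D)$ or an $L_{n-1}$-bundle at a point of $\Lambda(x,3D)$. By Proposition~\ref{prop:renorm}, Lemma~\ref{l:count}(1) and \eqref{eq:scales}, this has probability at most $(7D)^d\exp(-(\log L_n)^3)+L_{n-1}^{-3/2}$, which is less than $\eta/D$ for $D\geq D_0(d)$. For $D<D_0$, use that $\PP[S(x,D)]\leq C\varepsilon_1D^{d-1}$.
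\end{proof}

\section{Disconnection}\label{sec:disc}

A \emph{block of side $m$} is a translate $\Delta$ of $\{1,\ldots,m\}^d$ in $\Z^d$. The \emph{density} of $U\subset\Z^d$ in $\Delta$ is $|U\cap\Delta|/|\Delta|$, and $U$ is \emph{balanced} in $\Delta$ if this density is in $[\frac1{10},\frac9{10}]$. Let $\partial_\Delta U$ be the set of sites of $U\cap\Delta$ with a nearest neighbor in $\Delta\setminus U$. The goal of this section is the following estimate.

\begin{proposition}\label{prop:interface}
There exists $\alpha_0=\alpha_0(d)\in(0,1)$ such that, for $\alpha\leq\alpha_0$, the measure $\alpha\mu$ is $\varepsilon_1$-admissible and the following holds. For a block $\Delta$ of large side $W$, let $A(\Delta)$ be the event that some set $U$ has density in $[\frac13,\frac23]$ in $\Delta$ and all sites of $\partial_\Delta U$ are crowded. Then
\[
\PP[A(\Delta)]\leq\exp\big(-cW^{d-2}\log W\big).
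\]
\end{proposition}

Theorems~\ref{thm:main} and \ref{thm:disc} will be proved with $a_0=\alpha_0\rho_0^{d-1}$.

\subsection{Auxiliary results}

Suppose that $U$ is balanced in $\Delta$, so that the variance of $\mathds 1_U$ under the uniform measure on $\Delta$ exceeds $\frac1{12}$. For a row $R$ of $\Delta$, let $p_R=|U\cap R|/|R|$. By the Efron--Stein inequality, there is a coordinate direction such that
\begin{equation}\label{eq:ES}
\text{the average of $p_R(1-p_R)$ over the rows $R$ in this direction is at least $\tfrac1{12d}$.}
\end{equation}

\begin{lemma}\label{l:iso}
Let $\omega$ have an $\varepsilon_1$-admissible intensity and let $\Delta$ be a block of side $m$. With probability at least $\frac12$, for every $U$ balanced in $\Delta$, the set $\partial_\Delta U$ contains at least $cm^{d-1}$ free sites.
\end{lemma}
\begin{proof}
Call $z$ \emph{exceptional} if $S(z,2^j)$ occurs for some $j\geq0$. By Corollary~\ref{cor:S} and the Markov inequality, with probability at least $\frac12$ there are at most $4\eta m^d$ exceptional sites in $\Delta$. We work on this event.

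Let $U$ be balanced. Slice $\Delta$ into parallel $m\times m$ squares $P$ which contain the direction from \eqref{eq:ES}. With $u_P=\min(|P\cap U|,|P\setminus U|)$, we have $\sum_Pu_P\geq m^d/(12d)$.

Fix $P$. Consider the dual edges of the edges between $P\cap U$ and $P\setminus U$, and call their connected components \emph{contours}. Each contour $\gamma$ is the edge boundary of a two-coloring of $P$. Up to a constant, $\mathds 1_U$ is the sum of these colorings modulo $2$. Let $D_\gamma$ be the $\ell^\infty$-diameter of $\gamma$, and let $I_\gamma\subset P$ be a $D_\gamma\times D_\gamma$ square of sites whose cells cover $\gamma$. The set $P\setminus I_\gamma$ is connected or empty, so the coloring of $\gamma$ is constant on it. Hence $\mathds 1_U$ is constant on $P\setminus\bigcup_\gamma I_\gamma$, and $|\bigcup_\gamma I_\gamma|\geq u_P$.

The sites of $U$ adjacent to $\gamma$ form a $*$-connected subset of $\partial_\Delta U$ of $\ell^\infty$-diameter at least $D_\gamma-1$. Let $f_\gamma$ be the number of free sites in it, and let $D$ be the largest power of two not exceeding $\max(D_\gamma-1,1)$. Then $D_\gamma\leq2D$, and some site $y$ adjacent to $\gamma$ has $\tau(y,D)\leq f_\gamma$. Since $I_\gamma\subset\Lambda(y,2D)$, either all sites of $I_\gamma$ are exceptional, or
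\[
f_\gamma\geq\tfrac14D\geq\tfrac18D_\gamma\geq\tfrac1{8m}|I_\gamma|.
\]
Every site is adjacent to at most four contours. Summing over $\gamma$ and $P$, we find at least $\frac1{32m}\big(\frac1{12d}-4\eta\big)m^d$ free sites in $\partial_\Delta U$.
\end{proof}

The next lemma is a weighted Poisson version of the steepness inequality of \cite{GP}, with the same proof.

\begin{lemma}\label{l:steep}
Let $\nu$ be a finite measure, $g\geq0$ a bounded function and $\PP_s$ the law of the Poisson process with intensity $e^{sg}\nu$. For an increasing event $E$ of positive probability, let
\[
H(\omega)=\inf\Big\{\sum_{\ell\in\xi}g(\ell):\ \xi\text{ is finite},\ \omega\cup\xi\in E\Big\}.
\]
Then $\PP_0[E]\leq\exp\big(-\int_0^1\EE_s[H]\,ds\big)$.
\end{lemma}
\begin{proof}
Let $X=\sum_{\ell\in\omega}g(\ell)$. The function $H$ is bounded and vanishes on $E$, and $X+H$ is increasing. By the FKG inequality,
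\[
\tfrac{d}{ds}\PP_s[E]=\mathrm{Cov}_s(X,\mathds 1_E)\geq-\mathrm{Cov}_s(H,\mathds 1_E)=\EE_s[H]\,\PP_s[E].
\]
Integrate over $s$ and use that $\PP_1[E]\leq1$.
\end{proof}

In our application, $H$ is a function of finitely many Poisson variables, so there is no issue of measurability.

\subsection{Proof of Proposition~\ref{prop:interface}}

By Lemma~\ref{l:iso}, one typically has to add at least $cW^{d-2}$ lines to create a crowded interface. To gain the logarithm, we fix the rough position of the interface and show that only a small fraction of the lines can contribute much to it.

Let $K=\lfloor W^{1/(2d)}\rfloor$, $m=\lfloor W/K\rfloor$ and $n=\lceil K^{d-1}/(20d)\rceil$. We first show that a set $U$ with density in $[\frac13,\frac23]$ in $\Delta$ is balanced in $n$ disjoint blocks of side $m$ contained in $\Delta$. Take a block of side $Km$ in $\Delta$. The density of $U$ in it lies in $[\frac14,\frac34]$. Split it into $K^d$ tiles of side $m$. If $U$ is balanced in at least $\frac1{20}K^d$ tiles, we are done. Otherwise, call a tile \emph{heavy} if the density of $U$ in it exceeds $\frac9{10}$. The proportion of heavy tiles is then between $\frac1{10}$ and $\frac9{10}$. By \eqref{eq:ES}, applied to the set of heavy tiles, at least $K^{d-1}/(3d)$ parallel rows of tiles contain both a heavy and a non-heavy tile. When a block slides along such a row, the density changes by at most $\frac1m$ in each step. So each of these rows contains a block in which $U$ is balanced.

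There are at most $W^{dn}\leq\exp(C\sqrt W\log W)$ families of $n$ blocks in $\Delta$. It thus suffices to fix disjoint blocks $\Delta_1,\ldots,\Delta_n\subset\Delta$ of side $m$ and to prove the bound for the increasing event
\[
E=\{\text{for each $i$, there is $U_i$ balanced in $\Delta_i$ with all sites of $\partial_{\Delta_i}U_i$ crowded}\}.
\]

Let $\Delta_i^+=\bigcup_{z\in\Delta_i}\Lambda(z,4)$, and let $N(\ell)$ be the number of $i$ such that $\ell$ meets $\Delta_i^+$. Put $h=K^{1/(2d)}$. As the blocks are disjoint, $N\leq CK$ and, for every $y\in\R^d$,
\[
\int N(y+\R v)\,\sigma(dv)\leq C\sum_{i=1}^n\Big(1+\frac{\dist(y,\Delta_i)}m\Big)^{1-d}\leq Cn^{1/d}\leq\frac{CK}{h^2}.
\]
We integrate this over $y\in B(x,2w)$. A line which meets $B(x,w)$ has a chord of length at least $w$ in $B(x,2w)$. By \eqref{def:mu}, the integral of $N$ over these lines is therefore at most $Cw^{d-1}K/h^2$. Let $Z=\{\ell:N(\ell)\geq K/h\}$. By the Markov inequality and \eqref{eq:cone},
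\begin{equation}\label{eq:Z}
\mu\big(Z\cap\LL(x,w,v,\varphi)\big)\leq Cw^{d-1}\min\big(\varphi^{d-1},h^{-1}\big)\leq Cw^{d-1}\varphi^{d-1-\eta}\,h^{-\frac\eta{d-1}}.
\end{equation}

We apply Lemma~\ref{l:steep} with $\nu$ the restriction of $\alpha\mu$ to $\{N\geq1\}$ and
\[
g=1+\tfrac\eta{d-1}(\log h)\,\mathds 1_Z.
\]
By \eqref{eq:Z}, the measures $e^{sg}\alpha\mu$, $s\in[0,1]$, are $C\alpha$-admissible. We choose $\alpha_0$ so that they are $\varepsilon_1$-admissible. Considering $\ell\in Z$ and $\ell\notin Z$ separately, we also see that
\[
g(\ell)\geq c\,\frac{\log W}K\,N(\ell)\quad\text{for all }\ell.
\]
Let $M$ be the number of blocks $\Delta_i$ for which the event of Lemma~\ref{l:iso} occurs, so that $\EE_s[M]\geq\frac n2$. A line meets $\Lambda(z,4)$ for at most $Cm$ sites $z\in\Delta_i$. Hence, if $\omega\cup\xi\in E$, then for each of these $M$ blocks at least $cm^{d-2}$ lines of $\xi$ meet $\Delta_i^+$. It follows that $\sum_{\ell\in\xi}N(\ell)\geq cm^{d-2}M$, and
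\[
\EE_s[H]\geq c\,\frac{\log W}K\,m^{d-2}\,n\geq cW^{d-2}\log W.
\]
Lemma~\ref{l:steep} gives the required bound on $\PP[E]$. \qed

\subsection{Proof of the bounds \eqref{eq:disc}}

The lower bound follows from Lemma~\ref{l:cover}(2) with $P=[-r,r]^d$.

For $V\subset T\subset\Z^d$, let $U(V,T)$ be the set of endpoints of the nearest neighbor paths in $T$ which start in $V$ and whose sites, except possibly the last one, are free. Then $V\subset U(V,T)$, and
\begin{equation}\label{eq:U}
\text{for every block $\Delta\subset T$, all sites of $\partial_\Delta U(V,T)$ are crowded.}
\end{equation}
Let $\Delta_s=\Lambda(0,s)\cap\Z^d$, $r'=\lfloor r/\sqrt d\rfloor-1$ and $U=U(\Delta_{r'},\Z^d)$. If $B(r)\nleftrightarrow\infty$, then $U$ is finite by Lemma~\ref{l:two}. The density of $U$ in $\Delta_s$ equals $1$ for $s=r'$, tends to $0$ as $s\to\infty$, and drops by at most $C/s$ in one step. By \eqref{eq:U}, the event $A(\Delta_s)$ occurs for some $s\geq r'$. The upper bound follows by summing the estimate of Proposition~\ref{prop:interface} over $s$. \qed

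\section{Bounded components}\label{sec:main}

We prove the lower bounds in Section~\ref{sec:lower}. In Section~\ref{sec:pipes} we estimate the probability that a component runs through a given thin cylinder without leaving it. In Section~\ref{sec:upper} we show that, outside of an unlikely event, every large bounded component does so somewhere.

\subsection{Proof of the lower bound of \eqref{eq:main} and of Proposition~\ref{prop:all}}\label{sec:lower}

Let $\alpha\leq\alpha_0$, $N=\lfloor r\rfloor$ and $W=\lceil(C_1\log r/\log\log r)^{1/(d-2)}\rceil$. Consider the blocks $\Delta_j=\Lambda(je_1,W)\cap\Z^d$, $0\leq j\leq N$, and their union $T$. If $U(\Delta_0,T)$ misses $\Delta_N$, then its density in $\Delta_j$ goes from $1$ to $0$ in steps of size at most $\frac1W$. By \eqref{eq:U}, one of the events $A(\Delta_j)$ then occurs. If $C_1=C_1(d)$ is large, Proposition~\ref{prop:interface} gives
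\[
\PP[U(\Delta_0,T)\cap\Delta_N\neq\emptyset]\geq1-(N+1)\exp(-cW^{d-2}\log W)\geq\tfrac12.
\]
We ask in addition that no line meets $\Lambda(0,W+4)\cup\Lambda(Ne_1,W+4)$. Both events are decreasing, so their intersection has probability at least $\exp(-CW^{d-1})$. On it, a nearest neighbor path of free sites joins $0$ to $Ne_1$. By Lemma~\ref{l:two}, $0\leftrightarrow re_1$ and $\mathrm{vol}(\C_0)\geq\frac N2$.

These events depend only on the lines which meet the box $P=\bigcup_{z\in T}\Lambda(z,4)$. They are thus independent of the event in Lemma~\ref{l:cover}(2), which makes $\C_0$ bounded. Since $W\leq\log r$,
\[
\PP\big[0\leftrightarrow re_1,\ \mathrm{vol}(\C_0)\geq\tfrac N2,\ 0\nleftrightarrow\infty\big]\geq\exp\big(-CW^{d-2}\log r\big)\geq e^{-C\psi(r)}.
\]
This proves the lower bounds in Theorem~\ref{thm:main}.

\smallskip

Now let $\alpha$ be as in Proposition~\ref{prop:all}, and let $\theta>0$ be the probability that $\C_0$ is unbounded. Put $n=\lceil r^{(d-2)/(d-1)}\rceil$ and $W=r/n$. Cover $\partial B(W)$ by $CW^{d-1}$ unit balls centered on it. By rotational invariance, $0$ is connected to $B(We_1,1)$ in $\V\cap B(W)$ with probability at least $c\theta W^{1-d}$. We intersect the translates of this event by $iWe_1$, $0\leq i<n$, with the events $\{B(iWe_1,1)\subset\V\}$, $1\leq i\leq n$. By the FKG inequality, the intersection has probability at least $r^{-Cn}$. It implies $0\leftrightarrow re_1$ and depends only on the lines which meet $P=[0,re_1]+\Lambda(0,W+2)$. By Lemma~\ref{l:cover}(2),
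\[
\PP[0\leftrightarrow re_1,\ 0\nleftrightarrow\infty]\geq\exp\big(-C(n+W^{d-2})\log r\big),
\]
which proves Proposition~\ref{prop:all}. \qed

\subsection{Pipes}\label{sec:pipes}

A component of $\V\cap\{0\leq x_1\leq l\}$ is an \emph{$(m,l)$-pipe} if it meets both boundary hyperplanes of the slab and is contained in $B(\R e_1,m)$.

\begin{proposition}\label{prop:pipe}
Let $\alpha\leq\alpha_0$. For large $m$, the probability that there is an $(m,m^{2.4})$-pipe is at most $e^{-c\psi(m)}$.
\end{proposition}
\begin{proof}
Let $b=2\lceil m^{2.2}\rceil$ and $N=\lfloor m^{2.4}/b\rfloor$. Let $X_i$ be the number of $(m,ib)$-pipes. Every pipe contains a pipe of each smaller length, so it suffices to bound $\PP[X_N\geq1]$.

Let $T_i$ be the $1$-neighborhood of $B(\R e_1,2m)\cap\{0\leq x_1\leq ib\}$, and let $\mathcal F_i$ be generated by the lines of $\omega$ which meet $T_i$. These lines determine the $(m,ib)$-pipes. Given such a pipe $\K$, let $\K'$ be the component of $\V\cap\{0\leq x_1\leq(i+1)b\}$ which contains it. We say that $\K$ \emph{survives} if $\K'$ is an $(m,(i+1)b)$-pipe. Then $X_{i+1}$ is at most the number of surviving pipes.

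Let $o_i=(i+\frac12)be_1\in\Z^d$, and let $O_i$ be the set of lines of $\omega$ which meet both $T_i$ and $\Lambda(o_i,2m)$. It is $\mathcal F_i$-measurable. Such lines make an angle at most $Cm/b$ with $e_1$. By \eqref{eq:cone}, $|O_i|$ is a Poisson variable with mean at most $C(m^2/b)^{d-1}\leq m^{-1/3}$. Hence
\begin{equation}\label{eq:old}
\PP[|O_i|>k]\leq m^{-k/3}.
\end{equation}
We take $k=\lfloor c_0\log m/\log\log m\rfloor$, where $c_0=c_0(d)$ is chosen below. We claim that for some $C$ independent of $c_0$, for large $m$ and every $(m,ib)$-pipe $\K$,
\begin{equation}\label{eq:die}
\PP[\K\text{ does not survive}\,|\,\mathcal F_i]\geq k^{-Ck}\quad\text{on }\{|O_i|\leq k\}.
\end{equation}

Condition on $\mathcal F_i$ and write $\PP'$ for the conditional law. The lines which miss $T_i$ will be called \emph{new}. They form a Poisson process with an $\varepsilon_1$-admissible intensity. Let $H$ be the hyperplane through $o_i$ orthogonal to $e_1$, and let $\mathcal P$ be the set of points at which the lines of $O_i$ cross $H$. Within distance $2m$ of $H$, each of these lines stays within distance $1$ of the corresponding line $p+\R e_1$. Define
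\[
\Sigma=H\cap\bigcup_{p\in\mathcal P}\ \bigcup_{0\leq t\leq40k}\Lambda(p-te_2,21).
\]
We show that, at a moderate cost, a surviving pipe can be forced to cross $H$ inside $\Sigma$, and that $\Sigma$ can be covered by cylinders.

\smallskip

\emph{Step 1.} For a site $z\in H\cap\Lambda(o_i,m+1)$, let $\delta(z)$ be the minimum of $m$ and the $\ell^\infty$-distance from $z$ to $\mathcal P$. For $D\in\{1,2,4,\ldots\}$, let $R_D$ be the set of these sites with $20D\leq\delta(z)<40D$. It is contained in $k+1$ cubes of side $CD$. So there is $R_D'\subset R_D$ with $|R_D'|\leq Ck$ such that the cubes $\Lambda(x,2D)$, $x\in R_D'$, cover $R_D$. Let
\[
G=\bigcap_D\bigcap_{x\in R_D'}S(x,D)^c.
\]
For $x\in R_D'$, the cube $\Lambda(x,7D)$ lies in $\Lambda(o_i,2m)$ and is missed by the lines of $O_i$. Hence it can only be met by new lines. By Corollary~\ref{cor:S} and the FKG inequality,
\[
\PP'[G]\geq\prod_D(1-\eta/D)^{Ck}\geq e^{-Ck}.
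\]
We now prove that
\begin{equation}\label{eq:Sigma}
\text{if $G$ occurs and $\K$ survives, then $\K'\cap H\subset\Sigma$.}
\end{equation}
Let $z\in\Gamma(\K')\cap H$. By Lemma~\ref{l:boundary}, a crowded $*$-path leads from $z$ to distance $m$, so $\tau(z,D)=0$ for all $D\leq m$. On $G$, the site $z$ therefore belongs to no $R_D$. This means that $\Gamma(\K')\cap H$ is contained in the set $Y$ of sites at $\ell^\infty$-distance less than $20$ from $\mathcal P$.

Next, let $z\in[\K']\cap H$. The second coordinate takes at most $40k$ values on $Y$. Hence there is an integer $t\in[0,40k]$ such that the half-line from $z+te_2$ in direction $e_3$ avoids $Y$. Apply \eqref{eq:lastvisit} to the path which goes straight from $z$ to $z+te_2$ and continues along this half-line. It shows that $[z,z+te_2]$ meets $Y$. Thus $Q_z\cap H\subset\Sigma$, which proves \eqref{eq:Sigma}.

\smallskip

\emph{Step 2.} The set $\Sigma$ is covered by the $\frac\rho2$-neighborhoods of $Ck$ segments in $H$, which are parallel to $e_2$ and have length $40k+42$. A line which follows one of them can meet $B(\R e_1,2m+1)$ only within distance $Cm$ of $o_i$, so it misses $T_i$. By Lemma~\ref{l:cover}(1),
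\[
q:=\PP'[\Sigma\cap\V=\emptyset]\geq k^{-Ck}.
\]

\smallskip

\emph{Step 3.} The events of Steps 1 and 2 are monotone in opposite directions, so we use only one of them at a time. Let $E$ be the decreasing event that $\K'$ meets $H\setminus\Sigma$. If $\PP'[E]\geq\frac q2$, then $\PP'[E\cap G]\geq\frac q2e^{-Ck}$ by the FKG inequality, and by \eqref{eq:Sigma}, $\K$ does not survive on $E\cap G$. If $\PP'[E]<\frac q2$, then with probability at least $\frac q2$ the set $\Sigma$ is covered and $E$ fails. In that case $\K'$ misses $H$, and again $\K$ does not survive. This proves \eqref{eq:die}.

\smallskip

It remains to bound $\EE[X_1]$. By Warren's theorem \cite{Warren}, the complement of the zero set of a polynomial of degree at most $n$ in $\R^{d-1}$ has at most $C(n+1)^{d-1}$ components. Consider the product of the quadratic polynomials $\dist(\cdot,\ell)^2-\rho^2$ on $\{x_1=0\}$ over the lines $\ell\in\omega$ which meet $B(2m)$. Every pipe contains a component of the set where this product is non-zero. Hence $\EE[X_1]\leq m^C$.

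Choose $c_0$ so that the right hand side of \eqref{eq:die} is at least $m^{-0.1}$. The event $\Omega_i=\{|O_j|\leq k\text{ for all }1\leq j\leq i\}$ belongs to $\mathcal F_i$, and \eqref{eq:die} gives
\[
\EE[X_{i+1}\mathds 1_{\Omega_i}]\leq(1-m^{-0.1})\,\EE[X_i\mathds 1_{\Omega_{i-1}}].
\]
Since $N$ is of order $m^{0.2}$, this and \eqref{eq:old} yield
\[
\PP[X_N\geq1]\leq Nm^{-k/3}+m^C(1-m^{-0.1})^{N-1}\leq e^{-c\psi(m)}.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound of \eqref{eq:main}}\label{sec:upper}

Let $\alpha\leq\alpha_0$. For a large integer $D$, let $E_D$ be the event that $D\leq\sup_{x\in\C_0}|x|_\infty<2D$. We prove that
\begin{equation}\label{eq:ED}
\PP[E_D]\leq e^{-c\psi(D)}.
\end{equation}
Summation over the powers of two $D\geq cr$ then gives the upper bound of \eqref{eq:main}. The bound on the volume follows as well, since $\mathrm{vol}(\C_0)\geq r$ implies $0\leftrightarrow\partial B(cr^{1/d})$.

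Recall the scales $L_n$ from Section~\ref{sec:bundles}. Let $n_1$ be the smallest $n$ with $L_{n-1}\geq D^{0.38}$ and $n_2$ the largest $n$ with $L_n\leq\frac12D$. Then $0\leq n_2-n_1\leq C$ and $dL_{n_1}\leq D^{0.39}$. Let $G_D$ be the event that for every $n_1\leq n\leq n_2$,
\begin{itemize}
\item[(a)] there is no $n$-bad site in $\Lambda(0,3D)$, and
\item[(b)] for every segment $I$ (possibly a point) with endpoints in $\Z^d\cap\Lambda(0,3D)$, at most $(\log D)^4$ lines belong to $L_{n-1}$-bundles at points of $B(I,L_{n-1}^{1+3\eta})$.
\end{itemize}
Since $0.38\cdot2.7>1$, Lemma~\ref{l:count}(2) applies to these segments. Together with Proposition~\ref{prop:renorm}, it gives $\PP[G_D^c]\leq\exp(-c(\log D)^3)$. From now on, assume that $E_D\cap G_D$ occurs.

\smallskip

\emph{Step 1: $\C_0$ is close to a few lines.} By Lemma~\ref{l:boundary}, $\Gamma=\Gamma(\C_0)$ is a $*$-connected set of crowded sites. It is contained in $\Lambda(0,2D)$ and has $\ell^\infty$-diameter at least $D$. Thus $\tau(y,L_n)=0$ for all $y\in\Gamma$ and $n\leq n_2$. By (a), for $n_1\leq n\leq n_2$,
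\begin{equation}\label{eq:near}
\text{for every $y\in\Gamma$, there is an $L_{n-1}$-bundle at a point of $\Lambda(y,L_n)$.}
\end{equation}
The lines of this bundle pass within distance $dL_n$ of $y$.

We claim that $\Gamma$ is covered by the $dL_n$-neighborhoods of at most $(\log D)^{4(n_2-n+1)}$ lines, for $n=n_2,\ldots,n_1$. For $n=n_2$, this follows from \eqref{eq:near} and (b), because $\Lambda(0,3D)\subset B(0,L_{n_2-1}^{1+3\eta})$ by \eqref{eq:scales}. Assume the claim for $n+1$, and let $\ell$ be one of its lines. The set $\Gamma\cap B(\ell,dL_{n+1})$, if not empty, lies within distance $CL_{n+1}$ of the segment $I$ between two of its sites which are extremal in the direction of $\ell$. By \eqref{eq:scales}, the cubes $\Lambda(y,L_n)$ around its sites are contained in $B(I,L_{n-1}^{1+3\eta})$. By \eqref{eq:near} and (b), the set is therefore covered by the $dL_n$-neighborhoods of at most $(\log D)^4$ lines. This proves the claim.

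Taking $n=n_1$, we obtain a family $\mathcal L$ of $J\leq(\log D)^C$ lines whose $D^{0.39}$-neighborhoods cover $\Gamma$. Let $s=D^{0.395}$. Then
\begin{equation}\label{eq:confined}
\C_0\subset\bigcup_{\ell\in\mathcal L}B(\ell,s).
\end{equation}
Indeed, suppose that $x\in\C_0$ is outside of this union. By \eqref{eq:shadow}, some ray from $x$ avoids all the sets $B(\ell,2D^{0.39})$, $\ell\in\mathcal L$. The sites whose cells meet this ray contain an infinite self-avoiding nearest neighbor path from $[\C_0]$ which avoids $\Gamma$. This contradicts \eqref{eq:lastvisit}.

\smallskip

\emph{Step 2: $\C_0$ contains a pipe.} Let $m=D^{0.4}$ and $l=m^{2.4}=D^{0.96}$. For each pair of lines in $\mathcal L$ at angle at least $s/l$, consider the set of points within distance $2m$ of both. There are at most $J^2$ such sets, each of diameter at most $Cml/s=CD^{0.965}$. Since $\C_0$ is connected and has diameter at least $D$, some $x\in\C_0$ is at distance more than $3l$ from all of them.

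Let $\ell_0\in\mathcal L$ be within distance $s$ of $x$, and let $u$ be its unit direction vector. Choose sites $z$ and $z'$ nearest to $x$ and $x+lu$, respectively. Let $v=(z'-z)/|z'-z|$, so that the angle between $u$ and $v$ is at most $C/l$. Define
\[
\Pi=\{y:|\langle y-z,v\rangle|\leq2l\}\quad\text{and}\quad T=\Pi\cap B(z+\R v,m).
\]
Every point of $T$ is within distance $2m$ of $\ell_0$ and within distance $3l$ of $x$. Suppose that $\ell\in\mathcal L$ and $B(\ell,s)$ meets $T$. By the choice of $x$, the angle between $\ell$ and $\ell_0$ is less than $s/l$. Hence $\dist(\cdot,z+\R v)$ varies by at most $Cs$ on $B(\ell,s)\cap T$. By \eqref{eq:confined}, the values of this function on $\C_0\cap T$ lie in a set of Lebesgue measure at most $CJs\leq\frac m2$, so some value in $(\sqrt d,m)$ is not attained.

It follows that the component of $x$ in $\V\cap\Pi$ is contained in $T$. Since $\C_0\not\subset T$, this component meets $\partial\Pi$, and so it crosses one of the two slabs $\{y:l\leq\pm\langle y-z,v\rangle\leq2l\}$. Thus there is an $(m,l)$-pipe after a rigid motion, which is determined by $z$, $z'$ and the sign. There are at most $CD^{2d}$ such motions. By isometry invariance and Proposition~\ref{prop:pipe},
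\[
\PP[E_D]\leq\exp\big(-c(\log D)^3\big)+CD^{2d}\exp\big(-c\psi(D^{0.4})\big).
\]
This gives \eqref{eq:ED} and finishes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
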